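\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\emb}{\overline{\mathrm{Emb}}_c(\coprod_{i=1}^r\R^{m_i},\R^d)}
\newcommand{\hRmod}{\underset{\Omega}{\mathrm{hRmod}}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Harr}{Harr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\slb}{sl}

\title{\textbf{Rational homology and homotopy of string links\\ via logarithmic forms}}
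\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Songhafouo Tsopm\'en\'e and Turchin identified the rational homology and homotopy of spaces of high dimensional string links, in the stable range, with higher order Hochschild homology. Their proof rests on manifold calculus and on the relative formality of the little discs operads. We give a short proof that uses neither. General position reduces the problem to a diagram of spaces of links with slabs removed. Writing $\R^d=\R^{d-2}\times\C$ turns these spaces into families of complements of complex hyperplanes, and Brieskorn's logarithmic forms then show that the whole diagram is formal.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This paper gives an elementary proof of the two main theorems of \cite{STT}, which compute the rational homology and homotopy of spaces of string links. We begin with the notation needed to state them.

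Fix $m_1,\dots,m_r\geq1$, put $m=\max m_i$, and fix an embedding $\iota\colon\coprod_i\R^{m_i}\to\R^d$ that is affine on each component. Consider the spaces of smooth embeddings and of smooth immersions that agree with $\iota$ off a compact set. As usual, each is topologized as the union of its subspaces of maps with a given support. The homotopy fiber over $\iota$ of the inclusion of the first space into the second is denoted $\emb$.

Let $\Gamma$ be the category of finite pointed sets, and $\Omega$ the category of finite sets and surjections. A \emph{right module} over either is a contravariant functor to chain complexes over $\Q$. We write $\hRmod(-,-)$ for the derived mapping complex of right $\Omega$-modules. For a pointed space $Y$, the diagonal maps make $\widetilde H_*(Y^{\wedge\bullet},\Q)$ a right $\Omega$-module. Put $k_+=\{0,\dots,k\}$. The \emph{cross effect} $\widehat L$ of a right $\Gamma$-module $L$ is the right $\Omega$-module obtained by dividing $L(k_+)$ by the images of $L((k-1)_+)$ under the $k$ maps that collapse one element to the base point $0$. The functor $L\mapsto\widehat L$ is an equivalence of categories \cite{Pi1}.

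Let $C(k,\R^d)$, $d\geq3$, be the space of $k$ distinct labeled points $y_1,\dots,y_k$ in $\R^d$. Its cohomology is generated by the classes $g_{ab}$ of degree $d-1$, pulled back from $\R^d\setminus0$ along $y_a-y_b$ \cite{Ar,Co}. Its rational homotopy is generated under Whitehead products by $\Q\otimes\pi_{d-1}=H_{d-1}$ \cite{CG}. The usual right $\Gamma$-module structures on $H_*(C(\bullet,\R^d),\Q)$ and $\Q\otimes\pi_*C(\bullet,\R^d)$ are therefore characterized as follows. A pointed map $\varphi$ acts on cohomology by the algebra homomorphism
\begin{equation}\label{eq:gamma}
g_{ab}\longmapsto
\begin{cases}
g_{\varphi(a)\varphi(b)}&\text{if $\varphi(a)$, $\varphi(b)$ and $0$ are distinct,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
On homotopy it preserves Whitehead products and is dual to \eqref{eq:gamma} in degree $d-1$.

The results to be proved are Theorems 0.1 and 0.2 of \cite{STT}.

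\begin{thm}\label{thm:homology}
If $d>2m+1$, then
\[
H_*\bigl(\emb,\Q\bigr)\cong H\Bigl(\hRmod\bigl(\widetilde H_*((\vee_{i=1}^rS^{m_i})^{\wedge\bullet},\Q),\ \widehat H_*(C(\bullet,\R^d),\Q)\bigr)\Bigr).
\]
\end{thm}

\begin{thm}\label{thm:homotopy}
If $d>2m+1$, then
\[
\Q\otimes\pi_*\emb\cong H\Bigl(\hRmod\bigl(\widetilde H_*((\vee_{i=1}^rS^{m_i})^{\wedge\bullet},\Q),\ \Q\otimes\widehat\pi_*C(\bullet,\R^d)\bigr)\Bigr).
\]
\end{thm}

The proof in \cite{STT} continues a line of work that includes \cite{LTV,ALV,AT1,AT2}. It has four substantial inputs:
\begin{enumerate}
\item[(i)] the Goodwillie--Weiss tower and its convergence in homology \cite{GW,We};
\item[(ii)] the description of this tower by bimodules over the little discs operads \cite{AT1};
\item[(iii)] the relative formality of these operads \cite{LV,TW};
\item[(iv)] for Theorem~\ref{thm:homotopy}, injective resolutions by graph-complexes \cite{AT2}.
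\end{enumerate}
Fresse, Turchin and Willwacher \cite{FTW} later described the rational homotopy type in every codimension at least three, again using the tower, bimodules, relative formality and graph-complexes. We do not treat that wider range. Boavida de Brito and Horel \cite{BH1} found another proof of (iii), which combines the Grothendieck--Teichm\"uller action on the little $2$-discs with an additivity theorem.

We use none of (i)--(iv). The main observation is the following. Suppose that a map to $\R^{d-2}\times\C$ has constant $\C$-coordinate on each of finitely many pieces of its source. Once the $\R^{d-2}$-coordinate is fixed, the pieces have disjoint images exactly when the constants avoid certain complex hyperplanes. Subdividing the pieces acts \emph{linearly} on the constants, so it preserves logarithmic forms on the nose. Counting logarithmic factors therefore gives a strictly natural weight grading, and formality follows. Apart from this, the proof needs a general position count and classical results, which are stated where they are used.

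Several ideas are borrowed. The splitting $\R^{d-2}\times\C$ and the forms $d\log(z_a-z_b)$ come, for $d=3$, from the Kontsevich integral \cite{Ko1}. Kontsevich announced an extension of his integration approach to knots in higher dimensions \cite{Ko2}; see the discussion in \cite{LTV}. The closest earlier work is \cite{BH1,BH2}, where weights also come from a plane factor of $\R^d$, by way of Galois symmetries of operads. That pure weights imply formality is a well-known principle \cite{Pe,CH}. Removing slabs is a higher dimensional version of Goodwillie's punctured knots \cite{Si}. Related simplicial models, due to Boavida de Brito, Lambrechts, Pryor and Songhafouo Tsopm\'en\'e and to Haya Enriquez, are described in \cite{HE}. Finally, Proposition~\ref{prop:conv} is a form of Weiss's convergence theorem \cite{We}, which we prove directly in the spirit of Vassiliev's discriminants \cite{Va}.

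\medskip
\textbf{Outline of the paper.}
\begin{enumerate}
\item[-] Section~\ref{sec:homology} proves Theorem~\ref{thm:homology}. We build a diagram of spaces equivalent to configuration spaces, show that it computes the cohomology of the space of links (Proposition~\ref{prop:conv}), and show that it is formal (Theorem~\ref{thm:formal}). The answer is then rewritten in terms of $\Omega$-modules.
\item[-] Section~\ref{sec:homotopy} proves Theorem~\ref{thm:homotopy} by applying the Harrison complex to the same diagram.
\end{enumerate}

\section{The rational homology of $\emb$}\label{sec:homology}

In this section we prove Theorem~\ref{thm:homology}. From now on $d\geq2m+2$. We write $A(Y)$ for Sullivan's commutative dg algebra (cdga) of polynomial forms on a space $Y$, with complex coefficients. As a complex it is naturally quasi-isomorphic to $C^*(Y,\C)$. For a manifold it is naturally quasi-isomorphic, as a cdga, to the complex de Rham algebra $A_{dR}(Y)$ \cite[\S\S10--11]{FHT}.

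\subsection{Links with slabs removed}\label{ss:slabs}

In our range any two choices of $\iota$ are joined by a path of such embeddings, and hence by an ambient isotopy. We may thus take $\iota$ to be the inclusion of $M=\coprod_iM_i$ into $\R^d=\R^{d-2}\times\C$, where
\[
M_i=\{(x_1,\dots,x_m,i)\mid x_{m_i}=x_{m_i+1}=\dots=x_m\}\subset\R^{m+1}\subset\R^{d-2}.
\]
Let $Q=\{x\in M\mid 0<x_1,\dots,x_m<1\}$, and fix a smooth function $\rho\geq0$ on $M$ with $\{\rho>0\}=Q$. After rescaling the first $m$ coordinates, we may require all maps to agree with $\iota$ off $Q$.

Let $\cP$ be the affine space, with the $C^\infty$ topology, of the following pairs $p=(f,\gamma)$. The map $f\colon M\to\R^d$ is smooth, and $\gamma_\tau(x)\colon T_xM\to\R^d$ is a linear map depending smoothly on $(\tau,x)\in[0,1]\times M$. We require $\gamma_0=d\iota$ and $\gamma_1=df$, and that $(f,\gamma_\tau)=(\iota,d\iota)$ off $Q$. The base point is $(\iota,d\iota)$.

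\begin{defn}
A \emph{defect} of $p$ is either a two-point set $\{x,y\}$ with $f(x)=f(y)$, or a one-point set $\{x\}$ such that $\gamma_\tau(x)$ is not injective for some $\tau$. For closed $U\subset M$, let $E(U)\subset\cP$ be the set of pairs with no defect contained in $U$.
\end{defn}

Every defect meets $Q$. If the two points of a defect collide in a limit, then $df=\gamma_1$ has a kernel there. Hence
\begin{equation}\label{eq:proper}
\{(p,x,y)\mid\{x,y\}\text{ is a defect of }p\}\subset\cP\times M\times M\quad\text{is closed, and proper over }\cP.
\end{equation}
In particular $E(U)$ is open. By the Smale--Hirsch theorem \cite{Hi,EM}, the derivative is a weak equivalence from immersions to fields of injective linear maps $T_xM\to\R^d$, both taken standard at infinity. Therefore
\[
E:=E(M)\simeq\emb.
\]

Choose open intervals $J_0<J_1<\cdots$ whose closures are disjoint and lie in $(0,1)$. For $s\in\N$ and finite $S\subset\N$, put
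\[
D_s=\{x\in Q\mid x_a\in J_s\text{ for some }a\leq m\},\qquad U_S=M\setminus\bigcup_{s\in S}D_s,\qquad E_S=E(U_S).
\]
Then $E_\emptyset=E$, and $E_S\subset E_{S'}$ when $S\subset S'$.

Let $S\neq\emptyset$, and call the components of $\R\setminus\bigcup_{s\in S}J_s$ \emph{gaps}. The set $U_S$ is a disjoint union of closed \emph{pieces}. These are the \emph{boxes}, which are the products of $m_i$ bounded gaps in some $M_i$, and the rest of $U_S$, which we regard as a single \emph{outer piece}. Let $X_S$ be the set of pieces, pointed by the outer piece.

A gap cuts the ordered set $S$ in two, so it is a $q$-simplex of $\Delta^1$, where $q=\#S-1$. The two unbounded gaps are the $q$-simplices of $\partial\Delta^1$. Thus $X_S$ is the set $X_q$ of $q$-simplices of
\[
X=\bigvee_{i=1}^r(\Delta^1/\partial\Delta^1)^{\wedge m_i}\simeq\bigvee_{i=1}^rS^{m_i}.
\]
For $S\subset S'$, every piece of $U_{S'}$ lies in a piece of $U_S$, and the resulting map $X_{S'}\to X_S$ is the corresponding face operator of $X$.

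Let $\cP_S\subset\cP$ be the affine subspace where the $\C$-component of $f$ is constant on each piece and the $\C$-component of $\gamma$ vanishes on $U_S$.

\begin{lem}\label{lem:shrink}
Let $U$ be the union of the outer piece of $U_S$ and $k$ of its boxes. Evaluating $f$ at the centers $c_1,\dots,c_k$ of these boxes gives weak equivalences from $E(U)$ and from $E(U)\cap\cP_S$ to $C(k,\R^d)$.
\end{lem}

\begin{proof}
Put $Z=(M\setminus Q)\cup\{c_1,\dots,c_k\}$. Choose a smooth function $v$ on $\R$ that equals $-1$ on the leftmost gap, $1$ on the rightmost gap, and $c-x$ on a bounded gap with midpoint $c$. The vector field $\rho(x)\cdot(v(x_1),\dots,v(x_m))$ is tangent to $M$. For $u\geq0$ its flow $\phi_u$ fixes $Z$ and maps each piece into itself. For large $u$ it carries $U$ into any given neighborhood of $Z$. Let it act on $\cP$ by
\[
f\longmapsto f\circ\phi_u,\qquad \gamma_\tau(x)\longmapsto\gamma_\tau(\phi_ux)\circ d_x\phi_{\tau u},
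\]
where tangent spaces are identified by translation. The new defects are the $\phi_u$-preimages of the old ones. So this homotopy preserves $E(U)$, $E(Z)$ and $\cP_S$. By \eqref{eq:proper}, it eventually carries any compact subset of $E(Z)$ into $E(U)$. Hence $E(U)\subset E(Z)$ is a weak equivalence, and it remains one after intersecting with $\cP_S$.

Put $O=\R^d\setminus(M\setminus Q)$. The affine map $p\mapsto(f(c_a),\gamma(c_a))_{a\leq k}$ has a continuous affine section, built from bump functions. The space $E(Z)$ is the preimage of the product of $C(k,O)$ with $k$ spaces of paths of injective linear maps starting at $d\iota$. These path spaces are contractible, so $E(Z)\simeq C(k,O)$. The same holds for $E(Z)\cap\cP_S$, with linear maps into $\R^{d-2}$.

Finally, contracting the first $m$ coordinates toward $(\frac12,\dots,\frac12)$ preserves $O$ and carries any compact subset of $\R^d$ into $O$. So $C(k,O)\subset C(k,\R^d)$ is a weak equivalence.
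\end{proof}

\begin{coro}\label{cor:identify}
As functors of $S\neq\emptyset$, the groups $H_*(E_S,\Q)$ and $\Q\otimes\pi_*E_S$ are the values on $X_S$ of the right $\Gamma$-modules $H_*(C(\bullet,\R^d),\Q)$ and $\Q\otimes\pi_*C(\bullet,\R^d)$.
\end{coro}

\begin{proof}
By Lemma~\ref{lem:shrink} it suffices to check \eqref{eq:gamma} for $S\subset S'$. The class $g_{ab}$ on $E_{S'}$ is pulled back along $p\mapsto f(c_a)-f(c_b)$. If $c_a$ and $c_b$ lie in two different boxes of $U_S$, slide them to the centers of those boxes. This gives the first case of \eqref{eq:gamma}. Otherwise they lie in the union $U$ of the outer piece of $U_S$ and at most one box. The map is then defined on $E(U)\supset E_S$, which is weakly contractible by Lemma~\ref{lem:shrink}. This gives the second case.
\end{proof}

\subsection{General position}

Call a sequence of defects $e_1,\dots,e_j$ \emph{independent} if each $e_l$ contains a point of $Q$ that lies in no earlier one.

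\begin{lem}\label{lem:position}
Let $\cP'\subset\cP$ be open, and let $\Sigma$ be a closed subset of $\cP'$ each of whose elements has $j$ independent defects. Then $H_n(\cP',\cP'\setminus\Sigma)=0$ for $n<j(d-2m)$.
\end{lem}

\begin{proof}
Let $\Pi$ be the space of maps $h\colon M\to\R^d$ that are $\rho$ times a polynomial of bounded degree on each $M_i$. Take the bound so large that the $1$-jets of $h$ at any $2j$ points of $Q$ can be prescribed. Let $\Pi$ act on $\cP$ by $(f,\gamma_\tau)+h=(f+h,\gamma_\tau+\tau\,dh)$. A relative $n$-cycle can be taken to consist of affine simplices, and it is homologous to its small translates.

Consider the tuples consisting of a point $p$ of one of these simplices, an element $h\in\Pi$, and $j$ independent defects of $p+h$, with a time $\tau>0$ recorded for each one-point defect. A two-point defect depends on at most $2m$ parameters and imposes $d$ conditions. A one-point defect in $M_i$ depends on $m_i+1$ parameters and imposes at least $d-m_i+1$ conditions. These conditions are transverse: changing the $1$-jet of $h$ at the new point of $e_l$ varies $f(x)-f(y)$, respectively $\gamma_\tau(x)$, arbitrarily for $e_l$ and does not affect the earlier defects. So the tuples form a finite union of manifolds of dimension at most $n+\dim\Pi-j(d-2m)<\dim\Pi$. By Sard's theorem, almost every translate of the cycle misses $\Sigma$.
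\end{proof}

The case $j=1$ shows that $E$ is connected.

The \emph{total complex} of a cube of chain complexes $G(S)$, indexed by the subsets $S$ of a finite ordered set $\Lambda$, is $\bigoplus_SG(S)$. The summand $G(S)$ is lowered by $\#S$ degrees, and the differential includes the alternating sum of the maps $G(S)\to G(S\cup s)$.

Let $\cH$ be a family of subsets of $\Lambda$. A \emph{transversal} of $\cH$ is a subset of $\Lambda$ that meets every member. Let $K(\cH)$ be the total complex of the cube that is $\Q$ on the transversals, with identity maps between them, and $0$ elsewhere. Let $j(\cH)$ be the greatest length of a sequence $I_1,\dots,I_j$ in $\cH$ with $I_l\not\subset I_1\cup\dots\cup I_{l-1}$ for all $l\geq 1$. The next lemma is a familiar bound from the theory of monomial ideals.

\begin{lem}\label{lem:comb}
The homology of $K(\cH)$ vanishes below degree $-j(\cH)$. It vanishes in all degrees unless $\cH$ covers $\Lambda$.
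\end{lem}

\begin{proof}
If some $s\in\Lambda$ lies in no member, then $K(\cH)$ is the cone of an identity map. This proves the second claim. It also proves the first when $\cH$ is empty, except for $\Lambda=\emptyset$, where $K(\cH)=\Q$ lies in degree $0$. If $\emptyset\in\cH$, then $K(\cH)=0$.

Otherwise pick $I\in\cH$. Put $\cH'=\cH\setminus\{I\}$, and let $\cH''=\{I'\setminus I\mid I'\in\cH'\}$, a family of subsets of $\Lambda\setminus I$. There is an exact sequence
\[
0\to K(\cH)\to K(\cH')\to K(\cH'')\to0.
\]
We have $j(\cH')\leq j(\cH)$. Placing $I$ at the start of a sequence shows that $j(\cH'')\leq j(\cH)-1$. The first claim follows by induction on the number of members.
\end{proof}

Let $G$ be a contravariant diagram of cochain complexes on the nonempty finite subsets of $\N$. We define $\hocolim_SG(S)$ to be $\bigoplus_SG(S)$, with $G(S)$ lowered by $\#S-1$ degrees, and with the alternating sum of the maps $G(S)\to G(S\setminus s)$ added to the differential. This construction preserves quasi-isomorphisms.

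\begin{prop}\label{prop:conv}
The space $E$ has finite dimensional rational homology in each degree. For every $N\geq1$, restriction gives a quasi-isomorphism
\[
\hocolim_SA\bigl((E_S)^N\bigr)\longrightarrow A(E^N).
\]
\end{prop}

\begin{proof}
First let $N=1$. Let $T_n$ be the total complex of the cube $C_*(E_S,\Q)$, $S\subset\Lambda=\{0,\dots,n\}$. We claim that
\begin{equation}\label{eq:claim}
H_*(T_n)=0\quad\text{in degrees below }(n+1)/2m.
\end{equation}
The finiteness follows from this, since the $E_S$ with $S\neq\emptyset$ have finite dimensional homology. So does the quasi-isomorphism: with singular cochains in place of $A$, the cone of our map is the increasing union of the complexes $\Hom(T_n,\C)$.

For a defect $e$, let $\slb(e)=\{s\in\Lambda\mid e\cap D_s\neq\emptyset\}$. This set has at most $2m$ elements. The \emph{type} of $p\in\cP$ is the family of the minimal sets among the $\slb(e)$, as $e$ runs over the defects of $p$. Then $p\in E_S$ if and only if $S$ is a transversal of the type of $p$, and a type is determined by its transversals.

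List the types as $\cH_1,\cH_2,\dots$ in order of decreasing number of transversals. Let $\cP^i$ be the set of pairs whose type is among the first $i$. It is open, because all the $E_S$ are open. Filter $T_n$ by intersecting every $E_S$ with $\cP^i$. The closed subset $\Sigma=\cP^i\setminus\cP^{i-1}$ of $\cP^i$ lies in $E_S$ if $S$ is a transversal of $\cH_i$, and is disjoint from $E_S$ otherwise. By excision, the $i$th quotient of the filtration is quasi-isomorphic to
\begin{equation}\label{eq:quotient}
C_*(\cP^i,\cP^{i-1})\otimes K(\cH_i).
\end{equation}

By Lemma~\ref{lem:comb} we may assume that $\cH_i$ covers $\Lambda$. Then a longest sequence $I_1,\dots,I_j$ in $\cH_i$ covers $\Lambda$ too, so $j\geq(n+1)/2m$. Every $p\in\Sigma$ has defects $e_l$ with $\slb(e_l)=I_l$. They are independent, because $e_l$ meets some $D_s\subset Q$ that the earlier ones miss. By Lemmas~\ref{lem:position} and~\ref{lem:comb}, the complex \eqref{eq:quotient} has no homology below degree $j(d-2m)-j\geq j$. This proves \eqref{eq:claim}.

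For general $N$, work in $\cP^N$ and call a defect of any entry a defect of the $N$-tuple. Lemma~\ref{lem:position} still holds, by perturbing the entries separately, and the rest of the argument is unchanged.
\end{proof}

\subsection{Logarithmic forms}

Let $Y$ be the complement of finitely many linear hyperplanes in a finite dimensional complex vector space. Let $R(Y)\subset A_{dR}(Y)$ be the subalgebra generated by the closed forms $d\ell/\ell$, where $\ell$ runs over the linear forms with no zero on $Y$. Brieskorn's theorem says that \emph{this inclusion is a quasi-isomorphism} \cite{Ar,Br}. Clearly $R(Y)$ is functorial for linear maps that send one such complement into another. We apply this theorem in families.

\begin{defn}
An \emph{arrangement family} is an open set of the form
\[
F=(B\times V)\setminus\bigcup_h\,(B_h\times H_h).
\]
Here $B$ is any space, $V$ is a finite dimensional complex vector space, the $H_h\subset V$ are finitely many linear hyperplanes, and the $B_h\subset B$ are closed. A \emph{morphism} $F\to F'$ is a product of a continuous map $B\to B'$ and a linear map $V\to V'$ that sends $F$ into $F'$.
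\end{defn}

\begin{lem}\label{lem:weights}
On arrangement families, $A(F)$ is naturally quasi-isomorphic to a cdga $W(F)$ that has an additional natural grading by \emph{weight},
\[
W(F)=\bigoplus_{j=0}^{\dim V}W_j(F),\qquad\text{with}\quad H(W_0(F))=H^*(B,\C).
\]
The differential preserves weights and the product adds them.
\end{lem}

\begin{proof}
For a singular simplex $\sigma$ of $B$, put $Y_\sigma=\{z\in V\mid\im\sigma\times\{z\}\subset F\}$. This is the complement of those $H_h$ for which $\sigma$ meets $B_h$. Passing to a face of $\sigma$ can only enlarge $Y_\sigma$. So the manifolds $Y_n=\coprod_{\dim\sigma=n}Y_\sigma$ form a simplicial manifold $Y_\bullet$.

The diagonal of its singular bisimplicial set consists of the singular simplices $(\sigma,\zeta)$ of $F$ with $\im\sigma\times\im\zeta\subset F$. By compactness, these are exactly the simplices that lie in some open set $B'\times V'\subset F$. Such open sets cover $F$. By the small simplex theorem, the inclusion of the diagonal into the singular set of $F$ is a homology isomorphism.

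For a cosimplicial cdga $G^\bullet$, let $\Tot G^\bullet$ be its Thom--Sullivan totalization. This is the cdga of compatible families of elements of $A(\Delta^n)\otimes G^n$, where $A(\Delta^n)$ denotes polynomial forms on the simplex. As a complex it is naturally quasi-isomorphic to the ordinary total complex \cite{NA}. By the Eilenberg--Zilber theorem, $\Tot A(Y_\bullet)$ maps quasi-isomorphically to the forms on the diagonal. With Brieskorn's theorem we obtain natural quasi-isomorphisms of cdgas
\begin{equation}\label{eq:zigzag}
A(F)\simeq\Tot A(Y_\bullet)\simeq\Tot A_{dR}(Y_\bullet)\xleftarrow{\ \simeq\ }\Tot R(Y_\bullet)=:W(F),
\end{equation}
where $R(Y_n)=\prod_\sigma R(Y_\sigma)$. The algebra $R$ has zero differential, so its degree defines the weight. Since $R^0(Y_\sigma)=\C$, the part of weight $0$ computes $H^*(B,\C)$.
\end{proof}

Every term of \eqref{eq:zigzag} equals $\C$ when $B$ is a point and $V=0$. A base point $(b,0)\in F$ therefore makes \eqref{eq:zigzag} a zigzag of augmented cdgas.

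\begin{thm}\label{thm:formal}
The diagrams of augmented cdgas $S\mapsto A(E_S)$ and $S\mapsto H^*(E_S,\C)$, for $S\neq\emptyset$, are connected by a zigzag of natural quasi-isomorphisms.
\end{thm}

\begin{proof}
Define pairs $(t,\gamma)$ as in Section~\ref{ss:slabs}, but with target $\R^{d-2}$. Let $B_S$ be the space of those that have no defect contained in a single piece of $U_S$. Let $V_S$ be the space of functions $z\colon X_S\to\C$ that vanish on the outer piece. Put
\[
F_S=\{(t,\gamma,z)\in B_S\times V_S\mid z(a)\neq z(b)\text{ for all pieces $a\neq b$ with }t(a)\cap t(b)\neq\emptyset\}.
\]
The condition $t(a)\cap t(b)\neq\emptyset$ is closed by \eqref{eq:proper}, so $F_S$ is an arrangement family. For $S\subset S'$, the inclusion $B_S\subset B_{S'}$ and the pullback $V_S\to V_{S'}$ form a morphism $F_S\to F_{S'}$. Indeed, $t$ is injective on each piece of $U_S$, so two pieces of $U_{S'}$ whose images meet lie in different pieces of $U_S$.

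An element of $\cP_S$ lies in $E_S$ exactly when its $\R^{d-2}$-component, together with the values of its $\C$-component on the pieces, is a point of $F_S$. This gives natural pointed maps
\[
E_S\longleftarrow E_S\cap\cP_S\longrightarrow F_S.
\]
The left one is a weak equivalence by Lemma~\ref{lem:shrink}. The right one is a trivial bundle with affine fibers. Thus $A(E_S)\simeq W(F_S)$, naturally in $S$.

The class $g_{ab}$ is pulled back along
\[
F_S\longrightarrow(\R^{d-2}\times\C)\setminus(\{0\}\times\{0\}),\qquad(t,\gamma,z)\longmapsto\bigl(t(c_a)-t(c_b),\ z(a)-z(b)\bigr),
\]
which is a morphism of arrangement families. In the target only the weights $0$ and $1$ occur, and weight $0$ contributes $H^*(\R^{d-2})$. So $g_{ab}$ has weight $1$. These classes generate the cohomology, and hence $W_j(F_S)$ has cohomology only in degree $j(d-1)$.

Let $W'_j\subset W_j(F_S)$ consist of the elements of degree less than $j(d-1)$ and the cocycles of degree $j(d-1)$. Then $\bigoplus_jW'_j$ is a sub-cdga, and
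\[
W(F_S)\longleftarrow\bigoplus_jW'_j\longrightarrow H^*(F_S,\C)
\]
are natural quasi-isomorphisms of augmented cdgas.
\end{proof}

\subsection{Passing to $\Omega$-modules}

What remains is a routine translation. The complex that appears in the middle of the next proof is Pirashvili's higher order Hochschild complex \cite{Pi2}.

\begin{prop}\label{prop:algebra}
Let $L$ be a right $\Gamma$-module with zero differential, finite dimensional in each arity and degree, and let $L^\vee$ be its graded dual. Then the graded dual of $\hocolim_SL^\vee(X_S)$ is quasi-isomorphic to $\hRmod(\widetilde H_*(X^{\wedge\bullet},\Q),\widehat L)$.
\end{prop}

\begin{proof}
For a simplicial vector space $G$, the obvious map from $\hocolim_SG_{\#S-1}$ to the chain complex of $G$ is a quasi-isomorphism. This is Segal's unravelling \cite{Se}, and here is a proof. Both sides are exact in $G$ and commute with sums, so by taking a resolution we may assume $G=\Q[\Delta^n]$. The source is then the chain complex of the poset $\{0,\dots,n\}\times\N$, in which $(a,s)<(a',s')$ means $a\leq a'$ and $s<s'$. This poset is directed, hence contractible.

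Apply this to $G=L^\vee(X_\bullet)$ and dualize. We obtain the product total complex of the cosimplicial graded vector space $L(X_\bullet)$. The right $\Gamma$-module $k_+\mapsto\Q[(X_q)^k]$ is represented by $X_q$. So it is projective, and the maps from it to $L$ form $L(X_q)$. Its cross effect is the module of reduced $q$-chains of $X^{\wedge\bullet}$. Since the cross effect is an equivalence, our total complex is $\hRmod(\widetilde C_*(X^{\wedge\bullet},\Q),\widehat L)$.

It remains to see that $\widetilde C_*(X^{\wedge\bullet},\Q)$ is quasi-isomorphic to its homology. We may use normalized chains. The simplicial set $X^{\wedge k}$ is a wedge indexed by the maps $c\colon\{1,\dots,k\}\to\{1,\dots,r\}$, and the summand $c$ is a sphere of simplicial dimension $m(c)=\sum_am_{c(a)}$. In each summand, retract the chains of degree $m(c)$ onto the cycles and send the chains of lower degree to zero. By averaging, these retractions can be made $\Sigma_k$-equivariant. They define quasi-isomorphisms $\epsilon\colon\widetilde C_*(X^{\wedge k},\Q)\to\widetilde H_*(X^{\wedge k},\Q)$. A non-bijective surjection $\varphi$ sends the summand $c$ into the summand $c\varphi$, which has larger dimension. So $\epsilon\varphi^*=0=\varphi^*\epsilon$, and $\epsilon$ is a map of $\Omega$-modules.
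\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homology}]
Let $L=H_*(C(\bullet,\R^d),\Q)$. Proposition~\ref{prop:conv}, Theorem~\ref{thm:formal} and Corollary~\ref{cor:identify} give, in turn,
\[
A(E)\simeq\hocolim_SA(E_S)\simeq\hocolim_SH^*(E_S,\C)\cong\C\otimes\hocolim_SL^\vee(X_S).
\]
The cohomology of $A(E)$ is finite dimensional in each degree. By Proposition~\ref{prop:algebra}, the two rational vector spaces in the theorem therefore have the same finite dimension in each degree.
\end{proof}

\section{The rational homotopy of $\emb$}\label{sec:homotopy}

Here we deduce Theorem~\ref{thm:homotopy} from Proposition~\ref{prop:conv} and Theorem~\ref{thm:formal}.

Let $G$ be an augmented cdga with augmentation ideal $\overline G$. Its reduced bar complex is $\bigoplus_{N\geq1}\overline G^{\otimes N}$, graded so that the summand of length $N$ is lowered by $N-1$ degrees. The \emph{Harrison complex} $\Harr G$ is the quotient by shuffle products. We use three classical facts.
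\begin{enumerate}
\item[(a)] In characteristic zero, $\Harr G$ is a natural direct summand of the bar complex, compatibly with length \cite{Ba}. Filtering by length shows that $\Harr$ preserves quasi-isomorphisms.
\item[(b)] Let $Y$ be a connected pointed space of finite rational type that is simply connected or an $H$-space. Then $H(\Harr A(Y))\cong\Hom(\pi_*Y,\C)$, naturally in $Y$. Indeed, both sides are the indecomposables of the minimal model \cite{Su,BG}; see also \cite{SW}.
\item[(c)] The algebra $H^*(C(k,\R^d))$ is Koszul: the part of its bar complex of total degree $j$ in the generators $g_{ab}$ has cohomology only in length $j$. This is Priddy's criterion \cite{Pr}, applied to the standard basis $g_{a_1b_1}\cdots g_{a_jb_j}$ with $a_l<b_l$ and $b_1<\dots<b_j$ \cite{Ar,Co}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
First we show that
\begin{equation}\label{eq:harr}
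\hocolim_S\Harr A(E_S)\longrightarrow\Harr A(E)
\end{equation}
is a quasi-isomorphism. Filter both sides by length. By (a), the map on the $N$th quotients is, up to a shift, a direct summand of $\hocolim_SA(E_S)^{\otimes N}\to A(E)^{\otimes N}$. The latter is a quasi-isomorphism by the K\"unneth theorem and Proposition~\ref{prop:conv}. The filtration is increasing and exhaustive, so \eqref{eq:harr} is a quasi-isomorphism.

Next, Theorem~\ref{thm:formal} gives $\Harr A(E_S)\simeq\Harr H^*(E_S,\C)$, naturally in $S$. The latter complex splits by the total degree $j$ in the generators. In the $j$th summand all lengths are at most $j$, and the differential lowers length by one. By (a) and (c), the cocycles of length $j$ form a quasi-isomorphic subcomplex with zero differential, and this subcomplex is natural in $S$. So the diagram $\Harr A(E_S)$ is quasi-isomorphic to its cohomology. The spaces $E_S$ with $S\neq\emptyset$ are simply connected, so by (b) this cohomology is $\Hom(\pi_*E_S,\C)$.

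Let $L=\Q\otimes\pi_*C(\bullet,\R^d)$. By \eqref{eq:harr} and Corollary~\ref{cor:identify},
\[
\Harr A(E)\simeq\hocolim_S\Hom(\pi_*E_S,\C)\cong\C\otimes\hocolim_SL^\vee(X_S).
\]
We have seen that $E$ is connected and of finite rational type. It is an $H$-space under the usual concatenation of links along the direction $(1,\dots,1)\in\R^m$, to which all the $M_i$ are parallel. By (b), the cohomology of the left-hand side is $\Hom(\pi_*E,\C)$, and it is finite dimensional in each degree. Proposition~\ref{prop:algebra} now shows that the two sides of the theorem have the same dimension in each degree.
\end{proof}

\end{document}
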